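\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[normalem]{ulem}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\Unit}{\mathbf{1}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\lc}{\mathrm{lc}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\skal}[2]{\langle #1,#2\rangle}
\newcommand{\neu}[1]{\uline{#1}}

\title{Denominator-Free Positivstellensätze for Matrices\\ on Real Surfaces}
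\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  It is shown that every positive semidefinite matrix polynomial on a nonsingular affine real surface
  with compact set of real points is a sum of Hermitian squares. On the cylinder over a circle, where
  this is true for scalar polynomials, it fails for an explicit $2\times 2$-matrix. This settles the problem of
  Savchuk and Schmüdgen whether a denominator-free Positivstellensatz passes from an algebra to its
  matrix algebras: it does for the sphere, but not in general. In addition, every
  nonnegative scalar polynomial on the cylinder over a compact nonsingular curve is shown to be a sum of
  squares, which answers a question of Scheiderer and Wenzel. The proofs combine P\'olya's
  theorem with a construction of self-dual lattices.
\end{abstract}

\section{Introduction}
\label{sec:introduction}
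Throughout, an affine algebra is a finitely generated commutative unital algebra over $\RR$, and its elements are
viewed as polynomial functions on its real points. For most affine algebras there are nonnegative elements that become
sums of squares only after denominators are admitted. For example, this happens on every irreducible nonsingular
variety of dimension at least $3$ that has a real point \cite{scheiderer:regular}. Scheiderer discovered that no
denominators are needed on nonsingular curves and surfaces whose set of real points is compact,
see \cite{scheiderer:curves} and \cite{scheiderer:surfaces}.

It is natural to ask for the same with matrices in place of scalars. Savchuk and Schmüdgen call a denominator-free
result of this kind a Positivstellensatz of type~I, and they ask in \cite[Sec.~11, Problem~4]{savchuk.schmuedgen}:
If it holds for a $^*$-algebra $\mathcal{A}$, does it also hold for $M_n(\mathcal{A})$? They single out the polynomials
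on the sphere $S^2$, because a positive answer there would carry over to noncommutative algebras that embed into
$M_n(\CC[S^2])$. Matrix versions are classical in one variable, see e.g.~\cite{djokovic} and
\cite{fernando.ruiz.scheiderer}, and \cite{jindal.zalar} for recent results on compact subsets of the line. On compact sets
of any dimension they are known for strictly positive matrices, see \cite{scherer.hol} and \cite{klep.schweighofer}.
For semidefinite matrices in two variables, the torus has been treated by Dritschel \cite{dritschel} with operator theoretic methods.

The known strictly positive case is reproved here using the device by which Schötz extends the polynomial calculus to a continuous one in
\cite[Lemma~5.1]{schoetz}: The generators of an algebra are written as differences of squares whose sum is invertible,
a given polynomial is homogenized with respect to this sum, and P\'olya's theorem turns strict positivity into positivity of all
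coefficients. Zeros are dealt with in \cite{schoetz} by a small perturbation, which is then removed using
the Archimedean property of the order. This last step is not available for the present problem, because a limit of sums of squares
need not be a sum of squares.

It will be shown that in dimension at most $2$, the perturbation can be replaced by an enlargement of the matrix:
Every positive semidefinite matrix is of the form $Q^THQ$ with a matrix $H$ that is positive definite at every real point,
and P\'olya's theorem can be applied to $H$. The main result, Theorem~\ref{theorem:compact}, therefore states that on every
nonsingular affine surface with compact set of real points, all positive semidefinite matrix polynomials are sums of squares.
So the problem of Savchuk and Schmüdgen has a positive answer for the sphere, and indeed for every nonsingular variety with
compact set of real points. Scheiderer's theorem is not used in the proof, but is recovered as the case $n=1$.
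Among the consequences is that powers of $1+t_1^2+t_2^2$ suffice as denominators for all
positive semidefinite matrix polynomials on $\RR^2$. No degree bounds are obtained.

Without compactness, scalars and matrices behave differently. Building on Marshall's theorem for the strip \cite{marshall},
Scheiderer and Wenzel asked in \cite{scheiderer.wenzel} whether every nonnegative polynomial on $C\times\RR$ is a sum of squares
when $C$ is a nonsingular affine curve with compact set of real points. They proved this for polynomials with finitely many zeros,
and for all polynomials if $C$ is the circle. Theorem~\ref{theorem:scalar} gives a positive answer for all such curves. It is derived from
a characterization of the matrices on $C\times\RR$ that are sums of squares, and this characterization involves a condition
which is automatic only for scalars. By Theorem~\ref{theorem:counter}, there is a positive definite $2\times2$-matrix on the cylinder over the
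circle that is not a sum of squares. So the answer to the general problem of Savchuk and Schmüdgen is negative.

Notation and the classical results that will be needed are collected in Section~\ref{sec:preliminaries}.
Section~\ref{sec:strict} carries out the argument with P\'olya's theorem for strictly positive matrices, and
Section~\ref{sec:lattices} provides the self-dual lattices by which zeros are removed. The two are combined in
Section~\ref{sec:compact}, which contains the main Theorem~\ref{theorem:compact} and its consequences.
Cylinders are the subject of the final Section~\ref{sec:cylinders}.

\section{Preliminaries}
\label{sec:preliminaries}
Let $R$ be a commutative ring. Elements of $R^N$ are column vectors, $\skal{u}{v} := u^Tv$, and $\Sym_n(R)$
is the set of symmetric $n\times n$-matrices over $R$. A matrix $F\in\Sym_n(R)$ is a \neu{sum of squares over $R$} if $F=G^TG$ for some $N\in\NN$ and
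$G\in R^{N\times n}$. This says that $F$ is the Gram matrix of the $n$ columns of $G$, and it is equivalent to $F$ being a finite
sum of matrices $ee^T$ with $e\in R^n$. If $F$ is a sum of squares, then so is $Q^TFQ$ for every matrix $Q$ over $R$ with $n$ rows.

The set of \neu{real points} of an affine algebra $A$ is the set $X(A)$ of unital algebra homomorphisms $A\to\RR$. The value of
$x\in X(A)$ on $a\in A$ is written $a(x)$, and the kernel of $x$ is $\mm_x$. Every choice of generators identifies $X(A)$
with an algebraic subset of some $\RR^r$, from which it inherits the Euclidean topology. A matrix $F\in\Sym_n(A)$ is called \neu{positive}
if $F(x)$ is positive semidefinite for all $x\in X(A)$, and \neu{strictly positive} if $F(x)$ is positive definite for all $x\in X(A)$.
One writes $F'\le F$ if $F-F'$ is positive. Elements of $A$ are treated as $1\times1$-matrices.

An affine algebra is \neu{nonsingular} if it is a regular ring. Note that this is a condition on the non-real points too.
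A regular Noetherian ring is a finite product of regular domains. A regular Noetherian domain $R$ of dimension $d$ has global dimension $d$,
its localizations $R_\pp$ at the primes $\pp$ of height one are discrete valuation rings, and their intersection in the field of fractions
is $R$, see \cite[\S\S\,11, 19]{matsumura}. If $A$ is a nonsingular affine domain and $0\neq a\in A$, then
$\{x\in X(A)\mid a(x)\ne0\}$ is dense in $X(A)$, because $A$ embeds into the ring of analytic germs of the manifold $X(A)$ at each of its points.
Consequently, an element of such an $A$ that is a sum of squares in the field of fractions is positive.

Two classical theorems on scalar polynomials will be used. Artin's theorem says that every positive element of an affine domain $A$ is a sum of squares in
the field of fractions $K$ of $A$, see \cite[Sec.~6.1]{bcr}. Schmüdgen's theorem \cite{schmuedgen}, in the case of algebraic sets, says that every strictly
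positive element of an affine algebra $A$ with compact $X(A)$ is a sum of squares in $A$. The first of these extends to matrices at once,
as in \cite{gondard.ribenboim}: If $F\in\Sym_n(A)$ is positive, choose $Q\in A^{n\times n}$, invertible over $K$, for which $Q^TFQ$ is diagonal.
The diagonal entries are positive, so $F$ is a sum of squares over $K$.

It will be sufficient to work over the real numbers. Indeed, let $A_\CC:=A\otimes\CC$ with the involution given by complex conjugation, and let
$F=F_1+\I F_2\in M_n(A_\CC)$ be Hermitian and pointwise positive semidefinite on $X(A)$, where $F_1,F_2\in M_n(A)$. Then
\begin{equation}
  F=J^*\tilde F J\quad\quad\text{with}\quad\quad
  \tilde F:=\begin{pmatrix}F_1&-F_2\\F_2&F_1\end{pmatrix}\quad\quad\text{and}\quad\quad
  J:=\frac{1}{\sqrt2}\begin{pmatrix}\Unit\\-\I\Unit\end{pmatrix},
  \label{eq:hermitian}
\end{equation}
and $\tilde F\in\Sym_{2n}(A)$ is positive. If $\tilde F=G^TG$, then $F=(GJ)^*(GJ)$. After appending zero rows to $GJ$ and
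cutting it into square blocks, this expresses $F$ as a \neu{sum of Hermitian squares} $\sum_jG_j^*G_j$ with $G_j\in M_n(A_\CC)$.

\section{Strictly Positive Matrices}
\label{sec:strict}
The result of this section is known, see \cite{scherer.hol} and \cite{klep.schweighofer}. A short proof is included, which
combines the substitution from \cite[Lemma~5.1]{schoetz} with the matrix form of P\'olya's theorem from \cite{scherer.hol}.
In the compact case, the squares that are substituted can be arranged to have sum $1$:
\begin{lemma} \label{lemma:simplex}
  Let $A$ be an affine algebra with compact $X(A)$. Then $A$ has generators $w_1,\dots,w_r$ which are squares in $A$ and fulfil $w_1+\dots+w_r=1$.
\end{lemma}
\begin{proof}
  Choose generators $a_1,\dots,a_\ell$ and rescale them so that $1-a_1^2-\dots-a_\ell^2$ is strictly positive. By Schmüdgen's theorem,
  the list can be extended to $a_1,\dots,a_m$ with $a_1^2+\dots+a_m^2=1$. The $2m$ squares
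  $u_i:=(1+a_i)^2/(2m+2)$ and $v_i:=(1-a_i)^2/(2m+2)$ then have sum $1$, and they generate $A$ because $u_i-v_i=2a_i/(m+1)$.
\end{proof}
\begin{proposition} \label{proposition:strict}
  Let $A$ be an affine algebra with compact $X(A)$. Then every strictly positive $H\in\Sym_n(A)$ is a sum of squares over $A$.
\end{proposition}
\begin{proof}
  Let $\Phi\colon\RR[t_1,\dots,t_r]\to A$ map $t_i$ to the generator $w_i$ from Lemma~\ref{lemma:simplex}, and let $h$ be the sum of the squares
  of finitely many generators of $\ker\Phi$. The zeros of $h$ in $\RR^r$ correspond to the points of $X(A)$. Write $\sigma:=t_1+\dots+t_r$ and
  $\Delta:=\{\tau\in{[0,\infty[}^r\mid\sigma(\tau)=1\}$, and let $P_0$ be any symmetric preimage of $H$. The sets of those $\tau\in\Delta$ at which
  $P_0+\lambda h\Unit$ is positive definite are open in $\Delta$, increase with $\lambda\in\NN$, and cover $\Delta$. So one of them is all of $\Delta$.
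  Multiplying the homogeneous components of this $P_0+\lambda h\Unit$ with powers of $\sigma$ changes neither the values on $\Delta$ nor the image under $\Phi$.
  One thus obtains a homogeneous preimage $P=\sum_{|\alpha|=d}P_\alpha t^\alpha$ of $H$, with $P_\alpha\in\Sym_n(\RR)$, that is positive definite on $\Delta$.

  For $m\in\NN$ and $|\beta|=m+d$, the multinomial theorem shows that the coefficient of $t^\beta$ in $\sigma^mP$ is
  \begin{equation*}
    C_\beta=\frac{m!\,(m+d)^d}{\beta_1!\cdots\beta_r!}\sum_{|\alpha|=d}P_\alpha\prod_{i=1}^r\prod_{j=0}^{\alpha_i-1}\Big(\tau_i-\frac{j}{m+d}\Big)
    \quad\quad\text{with}\quad\quad\tau:=\frac{\beta}{m+d}\in\Delta.
  \end{equation*}
  As a function of $\tau\in\Delta$, the sum converges uniformly to $P(\tau)$ for $m\to\infty$. So for sufficiently large $m$, all $C_\beta$ are positive definite
  real matrices. As all $w^\beta$ are squares, $H=\Phi(\sigma^mP)=\sum_\beta w^\beta C_\beta$ is a sum of squares.
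\end{proof}

\section{Self-Dual Lattices}
\label{sec:lattices}
Let $R$ be a Noetherian domain with field of fractions $K$, and let $N\in\NN$. A matrix over $R$ which is a sum of squares over $K$ is the Gram matrix of
vectors that may have poles, although their inner products do not. This section examines the modules generated by such vectors.
\begin{definition}
  Let $M$ be a finitely generated $R$-submodule of $K^N$. Its \neu{dual} is
  \begin{equation}
    M^\#:=\{\,v\in K^N\mid\skal{v}{u}\in R\text{ for all }u\in M\,\}.
  \end{equation}
  One calls $M$ \neu{integral} if $M\subseteq M^\#$, \neu{self-dual} if $M=M^\#$, and a \neu{lattice} if it spans $K^N$ over $K$.
\end{definition}
Taking duals reverses inclusions, and one has $(R^N)^\#=R^N$ and $(M+M')^\#=M^\#\cap M'^\#$. As $M$ is finitely generated, the dual of a
localization $M_\pp$, taken over $R_\pp$, is the localization of $M^\#$. If $M$ is a lattice, then $v\mapsto\skal{v}{\,\cdot\,}$ identifies $M^\#$ with
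$\mathrm{Hom}_R(M,R)$, so $M^\#$ is again a lattice. If $R$ is a principal ideal domain, then every lattice $M$ has a basis, $M^\#$ is generated by the dual basis, and
therefore $M^{\#\#}=M$.

The formula in the next proof is that of Kneser's neighbouring lattices \cite{kneser}. The passage from primes of height one to dimension two
is familiar from purity results for quadratic forms, see e.g.~\cite{colliot.sansuc}:
\begin{proposition} \label{proposition:selfdual}
  Let $R$ be a regular Noetherian domain of dimension at most $2$. Then every finitely generated integral submodule $M$ of $K^N$ is contained
  in a self-dual lattice $L$ which is a projective $R$-module.
\end{proposition}
\begin{proof}
  Define
  \begin{equation*}
    P:=M+(M+R^N)^\#=M+(M^\#\cap R^N)\quad\quad\text{and}\quad\quad L:=P^\#.
  \end{equation*}
  As $M+R^N$ is a lattice, so are $P$ and $L$. The inner product of two elements of $M$, of two elements of $R^N$, or of an element of $M$ and one of $M^\#$,
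  lies in $R$. So $P$ is integral, i.e.~$M\subseteq P\subseteq L$.

  Let $\pp$ be a prime of height one. Then $R_\pp$ is a principal ideal domain, and with duals taken over $R_\pp$ one finds that
  \begin{equation*}
    L_\pp=M_\pp^\#\cap(M_\pp+R_\pp^N)^{\#\#}=M_\pp^\#\cap(M_\pp+R_\pp^N)=M_\pp+(M_\pp^\#\cap R_\pp^N)=P_\pp,
  \end{equation*}
  where the third identity uses $M_\pp\subseteq M_\pp^\#$. The inner product of two elements of $L$ thus lies in $R_\pp$ for every such $\pp$,
  hence in $R$. This shows $L\subseteq L^\#$, and $P\subseteq L$ gives the converse inclusion $L^\#\subseteq P^\#=L$.

  Finally, applying $\mathrm{Hom}_R(\,\cdot\,,R)$ to a presentation $R^a\to R^b\to P\to0$ yields an exact sequence $0\to L\to R^b\to R^a$.
  The cokernel of the last map has projective dimension at most $2$, so $L$ is projective.
\end{proof}
Over a polynomial ring in one variable, self-dual lattices are as simple as possible. This is a special case of a theorem of Harder,
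and the consequence for sums of squares is also known, see \cite{fernando.ruiz.scheiderer}:
\begin{corollary} \label{corollary:onevariable}
  Let $k$ be a formally real field. If $F\in\Sym_n(k[y])$ is a sum of squares over $k(y)$, then it is a sum of squares over $k[y]$.
\end{corollary}
\begin{proof}
  Write $F=G^TG$ over $k(y)$. The columns of $G$ generate an integral $k[y]$-module, so they lie in a self-dual lattice $L\subseteq k(y)^N$.
  It suffices to find a $k[y]$-linear map $L\to k[y]^N$ that preserves inner products.

  Expand a non-zero $v\in k(y)^N$ in descending powers of $y$, let $\deg v\in\ZZ$ be the highest exponent that occurs and
  $\lc(v)\in k^N\backslash\{0\}$ its coefficient. As $k$ is formally real, $\skal vv$ is non-zero of degree $2\deg v$, so $\deg v\ge0$ for all non-zero $v\in L$.
  Choose a basis $v_1,\dots,v_N$ of $L$ for which $\sum_i\deg v_i$ is minimal. Then the vectors $\lc(v_i)$ are linearly independent over $k$:
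  Given a non-trivial relation $\sum_ic_i\lc(v_i)=0$, take $j$ with $\deg v_j$ maximal subject to $c_j\ne0$. Replacing $v_j$ by
  $\sum_ic_iy^{\deg v_j-\deg v_i}v_i$ would give a basis with a smaller sum of degrees.

  It follows that $\det(v_1,\dots,v_N)$ has degree $\sum_i\deg v_i$. Its square is the determinant of the Gram matrix of the basis, which is a unit of $k[y]$ by self-duality.
  So all $v_i$ have degree $0$. The polynomials $\skal{v_i}{v_j}$ then are constant and equal to $\skal{\lc(v_i)}{\lc(v_j)}$, and
  $v_i\mapsto\lc(v_i)$ defines the required map.
\end{proof}

\section{Sums of Squares -- Compact Surfaces}
\label{sec:compact}
A positive matrix on a compact surface is decomposed in three steps. Artin's theorem presents it as a Gram matrix of rational vectors.
These are then placed in a self-dual lattice, on which the inner product cannot degenerate at any real point. This yields a strictly positive matrix
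of larger size, to which Proposition~\ref{proposition:strict} applies. The first two steps do not require compactness:
\begin{proposition} \label{proposition:dilation}
  Let $A$ be a nonsingular affine domain of dimension at most $2$ and let $F\in\Sym_n(A)$ be positive. Then there are $r\in\NN$, a strictly positive
  $H\in\Sym_r(A)$ and $Q\in A^{r\times n}$ such that $F=Q^THQ$.
\end{proposition}
\begin{proof}
  Let $K$ be the field of fractions of $A$. By Artin's theorem there are $N\in\NN$ and $g_1,\dots,g_n\in K^N$ with $F_{ij}=\skal{g_i}{g_j}$ for all $i,j$.
  These generate an integral $A$-module, so by Proposition~\ref{proposition:selfdual} they lie in a projective self-dual lattice $L$.

  Let $x\in X(A)$. The inner product induces a symmetric bilinear form on the real vector space $L/\mm_xL$. This form is positive semidefinite,
  because for every $v\in L$ the element $\skal vv\in A$ is a sum of squares in $K$, hence positive. It is also non-degenerate: By self-duality, the inner
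  product gives an isomorphism $L\to\mathrm{Hom}_A(L,A)$, and as $L$ is finitely generated and projective, its reduction modulo $\mm_x$ is an isomorphism
  $L/\mm_xL\to\mathrm{Hom}_\RR(L/\mm_xL,\RR)$. So the form is positive definite, i.e.
  \begin{equation}
    \skal vv(x)>0\quad\quad\text{for all }v\in L\backslash\mm_xL.
    \label{eq:definite}
  \end{equation}

  By projectivity there are $r\in\NN$ and $A$-linear maps $\iota\colon L\to A^r$ and $\rho\colon A^r\to L$ with $\rho\circ\iota=\mathrm{id}_L$. Define $H\in\Sym_r(A)$ by
  \begin{equation*}
    u^THv:=\skal{\rho(u)}{\rho(v)}+\skal{u-\iota(\rho(u))}{v-\iota(\rho(v))}
  \end{equation*}
  for all $u,v\in A^r$. Given $x\in X(A)$ and a non-zero $\xi\in\RR^r\subseteq A^r$, both summands of $\xi^TH\xi$ are nonnegative at $x$.
  If the first one vanishes at $x$, then $\rho(\xi)\in\mm_xL$ by \eqref{eq:definite}, so $\iota(\rho(\xi))$ vanishes at $x$ and the second summand has the value
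  $\skal\xi\xi>0$ there. Thus $H$ is strictly positive. Moreover, $\iota(g_i)^TH\iota(g_j)=\skal{g_i}{g_j}=F_{ij}$, so one can take for $Q$ the
  matrix with columns $\iota(g_1),\dots,\iota(g_n)$.
\end{proof}
\begin{theorem} \label{theorem:compact}
  Let $A$ be a nonsingular affine algebra of dimension at most $2$ with compact $X(A)$, and let $n\in\NN$. Then every positive $F\in\Sym_n(A)$ is a sum of squares over $A$.
  Moreover, every Hermitian element of $M_n(A_\CC)$ that is positive semidefinite at all points of $X(A)$ is a sum of Hermitian squares in $M_n(A_\CC)$.
\end{theorem}
\begin{proof}
  The algebra $A$ is a finite product of domains that fulfil the same assumptions, and a matrix is a sum of squares if each of its components is one. So assume that $A$ is a domain.
  Then $F=Q^THQ$ with strictly positive $H$ by Proposition~\ref{proposition:dilation}, and $H$ is a sum of squares by
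  Proposition~\ref{proposition:strict}. Hence so is $F$. The Hermitian case follows by \eqref{eq:hermitian}.
\end{proof}
This applies to $A=\RR[t_1,t_2,t_3]/(t_1^2+t_2^2+t_3^2-1)$ and gives the Positivstellensatz for $M_n(\CC[S^2])$ that was asked for in
\cite{savchuk.schmuedgen}. More generally, it answers the question posed there for compact nonsingular varieties of any dimension:
\begin{corollary} \label{corollary:transfer}
  Let $A$ be a nonsingular affine algebra with compact $X(A)$ in which every positive element is a sum of squares. Then the conclusions of
  Theorem~\ref{theorem:compact} hold for all $n\in\NN$.
\end{corollary}
\begin{proof}
  Again one can assume that $A$ is a domain. If $X(A)$ is empty, then every symmetric matrix is strictly positive and Proposition~\ref{proposition:strict} applies.
  Otherwise $\dim A\le2$, because by \cite{scheiderer:regular} a nonsingular affine domain of dimension at least $3$ with a real point contains a positive element that is not a sum of squares.
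\end{proof}
On the plane one obtains uniform denominators. The case $n=1$ is due to Scheiderer \cite{scheiderer:surfaces}:
\begin{corollary}
  If $F\in\Sym_n(\RR[t_1,t_2])$ is positive semidefinite on $\RR^2$, then there is $m\in\NN$ such that $(1+t_1^2+t_2^2)^mF$ is a sum of squares over $\RR[t_1,t_2]$.
\end{corollary}
\begin{proof}
  Let $P:=t_3^{2d}F(t_1/t_3,t_2/t_3)$ with $2d\ge\deg F$, which is homogeneous and positive semidefinite on $\RR^3$, and let $q:=t_1^2+t_2^2+t_3^2$. By
  Theorem~\ref{theorem:compact} there are $e_j\in\RR[t_1,t_2,t_3]^n$ such that $P=\sum_je_je_j^T$ holds on the unit sphere. Averaging over $t\mapsto-t$
  shows that this remains true if every $e_j$ is replaced by two vectors, its even part and its odd part. Every odd vector $e$ can further be replaced by the three even
  vectors $t_1e,t_2e,t_3e$. After multiplying homogeneous components with powers of $q$, all $e_j$ are homogeneous of the same degree $2\ell>d$.
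  Then $q^{2\ell-d}P=\sum_je_je_j^T$ holds on all of $\RR^3$ by homogeneity, and one can set $t_3=1$.
\end{proof}
Sets with boundary are reduced to Theorem~\ref{theorem:compact} by the usual adjunction of square roots.
The next result covers, for example, the disk, the triangle and the square:
\begin{corollary}
  Let $A$ be a nonsingular affine algebra of dimension at most $2$ and let $h_1,\dots,h_m\in A$ be such that
  $S:=\{x\in X(A)\mid h_1(x)\ge0,\dots,h_m(x)\ge0\}$ is compact. Assume that for every maximal ideal $\mm$ of $A$, those $h_i$ that lie in $\mm$ are linearly
  independent in the $A/\mm$-vector space $\mm/\mm^2$. Then every $F\in\Sym_n(A)$ that is positive semidefinite on $S$ is of the form
  \begin{equation}
    F=\sum\nolimits_{\alpha\in\{0,1\}^m}h_1^{\alpha_1}\cdots h_m^{\alpha_m}\,G_\alpha^TG_\alpha
  \end{equation}
  with matrices $G_\alpha$ over $A$.
\end{corollary}
\begin{proof}
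  The algebra $A':=A[z_1,\dots,z_m]/(z_1^2-h_1,\dots,z_m^2-h_m)$ is a free $A$-module with basis $z^\alpha$, $\alpha\in\{0,1\}^m$, so it has dimension at most $2$.
  It is nonsingular: Over $A_\mm$, the $h_i\in\mm$ are part of a regular system of parameters. Adjoining their square roots gives a local ring
  of the same dimension whose maximal ideal is generated by these roots and the remaining parameters, hence a regular one. The other $h_i$ are units, so adjoining
  their square roots is an \'etale extension. Moreover, $X(A')$ is compact and projects onto $S$. Theorem~\ref{theorem:compact} therefore gives
  $F=G^TG$ with $G=\sum_\alpha z^\alpha G_\alpha$, and the claim follows by comparing the coefficients of the basis element $1$.
\end{proof}
As anticipated in \cite{savchuk.schmuedgen}, there are also consequences for other noncommutative algebras:
\begin{corollary}
  Let $A$ be as in Theorem~\ref{theorem:compact} and let $M_n(A_\CC)=\bigoplus_{\gamma\in\Gamma}\mathcal{M}_\gamma$ be a grading by a finite abelian group such that
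  $\mathcal{M}_\gamma^*=\mathcal{M}_{-\gamma}$ and such that every $\mathcal{M}_\gamma$ contains a unitary $U_\gamma$. Then every Hermitian $F\in\mathcal{M}_0$ that is
  positive semidefinite on $X(A)$ is a sum of Hermitian squares of elements of $\mathcal{M}_0$.
\end{corollary}
\begin{proof}
  Write $F=\sum_jG_j^*G_j$ and let $G_{j,\gamma}$ be the homogeneous components of $G_j$. The component of degree $0$ of this identity reads
  $F=\sum_{j,\gamma}G_{j,\gamma}^*G_{j,\gamma}=\sum_{j,\gamma}(U_\gamma^*G_{j,\gamma})^*(U_\gamma^*G_{j,\gamma})$, and $U_\gamma^*G_{j,\gamma}\in\mathcal{M}_0$.
\end{proof}
\begin{example}
  On the sphere, let $n=2$ and give both the coordinate $t_j$ and the Pauli matrix $\sigma_j$ the $j$-th non-zero element of $(\ZZ/2\ZZ)^2$ as degree.
  Then $\mathcal{M}_0$ is generated by the three anticommuting Hermitian elements $t_j\sigma_j$, whose squares have sum $\Unit$. On the torus with
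  unitary coordinates $u,v$, let $U,V\in M_n(\CC)$ be the clock and shift matrices and set $\deg u=-\deg U=(1,0)$ and $\deg v=-\deg V=(0,1)$ in $(\ZZ/n\ZZ)^2$.
  Then $\mathcal{M}_0$ is the $^*$-algebra generated by $uU$ and $vV$, a noncommutative torus at a root of unity. In both algebras,
  all positive elements are sums of Hermitian squares.
\end{example}

\section{Sums of Squares -- Cylinders}
\label{sec:cylinders}
In this section, $B$ is a nonsingular affine domain of dimension $1$ for which $X(B)$ is compact and non-empty. So $B$ is a Dedekind domain and its field of fractions
$k$ is formally real. The real points of $B[y]$ form the cylinder $X(B)\times\RR$, and $B$ is the subalgebra of bounded elements of $B[y]$.
Denominators can always be chosen in this subalgebra, and without real zeros:
\begin{lemma} \label{lemma:denominator}
  For every positive $F\in\Sym_n(B[y])$ there is a strictly positive $s\in B$ such that $s^2F$ is a sum of squares over $B[y]$.
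\end{lemma}
\begin{proof}
  Artin's theorem and Corollary~\ref{corollary:onevariable} give $F=G^TG$ with a matrix $G$ over $k[y]$. Let $x\in X(B)$, let $\pi$ generate the maximal ideal of $B_{\mm_x}$, and let
  $\nu\ge0$ be minimal such that $\pi^\nu G$ has entries in $B_{\mm_x}[y]$. If $\nu>0$, then the reduction of $\pi^\nu G$ modulo $\pi$ is a non-zero matrix $\bar G$
  over $\RR[y]$ with $\bar G^T\bar G=0$, which is impossible. So the ideal of all $b\in B$ for which $bG$ has entries in $B[y]$ is not contained in $\mm_x$
  for any $x\in X(B)$. Take for $s$ the sum of the squares of finitely many generators of this ideal.
\end{proof}
Such an $s$ need not be invertible in $B$, but it has very accurate approximate inverses:
\begin{lemma} \label{lemma:inverse}
  Let $s\in B$ be strictly positive, $d\in B\backslash\{0\}$ and $\epsilon\in{]0,\infty[}$. Then there is $r\in1+s^2B$ with $|r|\le\epsilon d^2$ on $X(B)$.
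\end{lemma}
\begin{proof}
  Let $x_1,\dots,x_\ell$ be the zeros of $d$ in $X(B)$ and $\nu_1,\dots,\nu_\ell$ their orders. As $s\notin\mm_{x_i}$ for all $i$, the ideal $\prod_i\mm_{x_i}^{2\nu_i}$
  is comaximal with $s^2B$, so it contains some $r_0\in1+s^2B$. The rational function $r_0/d^2$ has no pole on the compact set $X(B)$, hence
  $|r_0|\le cd^2$ on $X(B)$ for some constant $c$. Let $\mu$ be the maximum of $s^2$ on $X(B)$. Then $(1-s^2/\mu)^m$ converges uniformly to $0$ on $X(B)$,
  so $r:=r_0(1-s^2/\mu)^m$ is as required for sufficiently large $m$.
\end{proof}
Removing the denominator by means of an approximate inverse produces an error term. As in Marshall's proof for the strip \cite{marshall},
this error will be absorbed by a part of $F$ that is set aside beforehand. The vectors that can be used for this are the following:
\begin{definition}
  Let $F\in\Sym_n(B[y])$ be positive. A vector $e\in B[y]^n$ is \neu{dominated by $F$} if there is $d\in B\backslash\{0\}$ such that $d^2ee^T\le F$.
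\end{definition}
\begin{proposition} \label{proposition:criterion}
  A positive $F\in\Sym_n(B[y])$ is a sum of squares over $B[y]$ if and only if $F=\sum_{i=1}^mb_ie_ie_i^T$ with vectors $e_1,\dots,e_m$ that are dominated by $F$
  and with arbitrary coefficients $b_1,\dots,b_m\in B$.
\end{proposition}
\begin{proof}
  If $F=\sum_ie_ie_i^T$, then $e_ie_i^T\le F$ for all $i$, so the condition is necessary.

  Conversely, assume that $F=\sum_ib_ie_ie_i^T$ and $d_i^2e_ie_i^T\le F$ with $d_i\in B\backslash\{0\}$. As all $d_i$ are bounded on $X(B)$, there is a non-zero real
  multiple $d$ of $d_1\cdots d_m$ for which $F':=F-d^2\sum_ie_ie_i^T$ is positive. By Lemma~\ref{lemma:denominator}, $s^2F'$ is a sum of squares for some
  strictly positive $s\in B$. Choose $\epsilon>0$ such that $\epsilon d^2\le1/2$ and $\epsilon|b_i|\le1/2$ hold on $X(B)$ for all $i$, and let
  $r=1-ts^2$ with $t\in B$ be as in Lemma~\ref{lemma:inverse}. Then
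  \begin{equation*}
    F=rF+(1-r)F=\sum_{i=1}^m\big(rb_i+(1-r)d^2\big)e_ie_i^T+t\,s^2F'.
  \end{equation*}
  On $X(B)$ one has $ts^2=1-r\ge1/2$ and $|rb_i|\le d^2/2$. So $t$ and all $rb_i+(1-r)d^2$ are positive elements of $B$, and they are sums of squares in $B$ by
  Theorem~\ref{theorem:compact}. Thus $F$ is a sum of squares.
\end{proof}
For scalars this condition is always fulfilled:
\begin{theorem} \label{theorem:scalar}
  Let $B$ be a nonsingular affine domain of dimension $1$ with compact non-empty $X(B)$. Then every $f\in B[y]$ that is nonnegative on $X(B)\times\RR$ is a sum of squares in $B[y]$.
\end{theorem}
\begin{proof}
  Let $f\neq0$. By Lemma~\ref{lemma:denominator}, $f=f_1^2+\dots+f_N^2$ with non-zero $f_j\in k[y]$ whose coefficients have no poles on $X(B)$. Let $g$ be a greatest common divisor
  of $f_1,\dots,f_N$ in $k[y]$ and write $f_j=gh_j$, numbered so that $m:=\deg h_1$ is maximal. Then $f=g^2h$, where $h:=\sum_jh_j^2$ has degree at most $2m$.

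  The first step is to show that every $e\in B[y]$ of the form $e=gq$ with $q\in k[y]$ and $\deg q\le m$ is dominated by $f$. As $h_1,\dots,h_N$ generate the unit ideal of $k[y]$, there
  are $a_j\in k[y]$ with $(1+y^2)^mq=\sum_ja_jh_j$. Division by $h_1$ allows to arrange $\deg a_j<m$ for $j\ge2$. Then $a_1h_1$ has degree at most $3m$, so all
  $a_j$ have degree at most $2m$. Let $d\in B\backslash\{0\}$ be such that $da_j\in B[y]$ for all $j$. The coefficients of these polynomials are bounded on $X(B)$, so after multiplying $d$ with a
  small positive number one has $\sum_j(da_j)^2\le(1+y^2)^{2m}$. The Cauchy-Schwarz inequality now gives
  \begin{equation*}
    (1+y^2)^{2m}d^2e^2=\Big(\sum\nolimits_jda_jf_j\Big)^2\le(1+y^2)^{2m}f
  \end{equation*}
  on $X(B)\times\RR$, hence $d^2e^2\le f$.

  For non-zero $p\in k[y]$, let $\mathfrak{c}(p)$ be the fractional ideal of $B$ that is generated by the coefficients of $p$. Gauss's lemma, applied to the localizations of $B$,
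  shows that $\mathfrak{c}(g)^2\mathfrak{c}(h)=\mathfrak{c}(f)\subseteq B$. So every coefficient of $h$ lies in $\mathfrak{c}(g)^{-2}$, i.e.~it is a finite sum of products $uu'$ with
  $u,u'\in\mathfrak{c}(g)^{-1}$. As $\deg h\le2m$, it follows that $f=g^2h$ is a finite sum of products $ee'$ with $e=ugy^i$, $e'=u'gy^{i'}$ and $0\le i,i'\le m$.
  These $e$ and $e'$ lie in $B[y]$, so $e+e'$ and $e-e'$ are dominated by $f$ by the first step. Since $4ee'=(e+e')^2-(e-e')^2$,
  Proposition~\ref{proposition:criterion} applies.
\end{proof}
This answers the question from \cite{scheiderer.wenzel} completely: The components of a reducible curve can be treated separately, and on a component without real points
$-1$ is a sum of squares, so that every polynomial is one.

For matrices there is no substitute for Gauss's lemma, and a non-real point of the curve can be an obstruction. The next example was suggested by the
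similar behaviour of Parimala's non-extended quadratic spaces \cite{parimala}:
\begin{theorem} \label{theorem:counter}
  Let $B:=\RR[x,z]/(x^2+z^2-1)$ and $\mathcal{A}:=B_\CC[y]$, and write $s:=3+x$. Then every Hermitian element of $\mathcal{A}$ that is nonnegative on the cylinder $X(B)\times\RR$ is a sum of
  Hermitian squares in $\mathcal{A}$. However,
  \begin{equation}
    F:=\begin{pmatrix}1+y^4&sy^2-1\\sy^2-1&s^2\end{pmatrix}
    \label{eq:counter}
  \end{equation}
  is positive definite at every point of the cylinder and is not a sum of Hermitian squares in $M_2(\mathcal{A})$.
\end{theorem}
\begin{proof}
  The first statement is the case of Theorem~\ref{theorem:scalar} that was already proved in \cite{scheiderer.wenzel}. On the cylinder one has $s\ge2$,
  so $F_{11}>0$ and $\det F=s^2-1+2sy^2>0$.

  Assume that $F=G^*G$, where $G$ has the rows $(a_j,b_j)$ with $a_j,b_j\in\mathcal{A}$. Evaluating the quadratic form of $F$ on the vectors $(0,1)^T$ and $(s,-y^2)^T$ gives
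  \begin{equation*}
    \sum\nolimits_j|b_j|^2=s^2\quad\quad\text{and}\quad\quad\sum\nolimits_j|sa_j-y^2b_j|^2=s^2+2sy^2
  \end{equation*}
  on the cylinder. Elements of $B_\CC$ are determined by their values on the circle. So the growth for $y\to\infty$ shows that $b_j\in B_\CC$ and that $sa_j-y^2b_j$ has
  degree at most $1$ in $y$. Comparing the coefficients of $y^2$ yields $b_j\in sB_\CC$ for all $j$. But then
  $sy^2-1=F_{12}=\sum_ja_j^*b_j\in s\mathcal{A}$, so $s$ is a unit of $\mathcal{A}$. This is false, because $s$ vanishes at the complex point
  $(x,z,y)=(-3,\I\sqrt8,0)$.
\end{proof}
So a denominator-free Positivstellensatz does not in general pass from $\mathcal{A}$ to $M_2(\mathcal{A})$, and compactness cannot be omitted from
Corollary~\ref{corollary:transfer}.

The same matrix also shows that Marshall's theorem has no matrix version. By \cite{marshall}, every polynomial that is nonnegative on the strip $[-1,1]\times\RR$ is of the form
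$f_0+(1-x^2)f_1$ with sums of squares $f_0,f_1\in\RR[x,y]$. The matrix \eqref{eq:counter} has entries in $\RR[x,y]$ and is positive definite on this strip. It has no representation
$F_0+(1-x^2)F_1$ with sums of squares $F_0,F_1$, because substituting $z^2$ for $1-x^2$ would contradict Theorem~\ref{theorem:counter}.

\end{document}
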